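# The Action Sets that Force Shapley Values in Cost Sharing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Marden and Wierman proved that only generalized weighted Shapley values guarantee a pure Nash equilibrium in all welfare sharing games. They asked what structure of the action sets this result requires. We answer the question for every class of action sets, when resources are scalable and the shares are positive costs. The characterization holds for $n$ players if and only if the class contains an action set whose minimal actions are not the bases of a matroid, and an action set with a minimal action of size at least $n-1$. The same holds for positive revenues, with maximal actions. For shares of arbitrary sign, we find the exact condition for hereditary classes, both with and without scaling. Finally, for every nontrivial class on which the characterization of cost rules fails, it is coNP-hard to recognize the rules that guarantee an equilibrium.

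## 1. Introduction.

When strategic agents share resources, the rule that divides each resource's cost or revenue decides whether a stable outcome exists. The Shapley value and its weighted variants always produce a pure Nash equilibrium (henceforth, an equilibrium). Chen et al. [3] and Marden and Wierman [11] showed that, for certain welfare functions, no other budget-balanced rule does. Gopalakrishnan et al. [4] extended this to all welfare functions and dropped budget-balance.

These results ask for an equilibrium under *all* action sets, and the counterexamples in [4] use large, carefully assembled actions. A designer usually knows more: agents choose a machine, a spanning tree, a path or a matching. Such knowledge can make other rules viable (Marden and Wierman [10]). Accordingly, [4, Section 4.3] poses the problem of determining the structure of the action sets on which the characterization depends.

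### Our contribution.

Following Ackermann et al. [2], we restrict the shape of each player's action set and allow different players' action sets to overlap arbitrarily.

1. Theorem 1 determines exactly which classes of action sets force generalized weighted Shapley values, for rules with positive cost shares or positive revenue shares. It assumes nothing about the class.
2. Theorem 2 fixes any cost functions in which every two players interact, and requires budget-balance. Matroids are then the only exception.
3. Theorem 3 treats arbitrary rules. A choice between one resource and two others, with all remaining resources mandatory, already forces the conclusion of [4].
4. Theorem 4 shows that no other nontrivial class admits an efficiently checkable characterization, unless P = NP.

We also consider paths in a common network. There the characterization fails in general, but holds when every two players interact (Theorem 5).

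## 2. Model.

There is a set of players $N=\{1,\dots,n\}$, $n\ge2$, and a finite set of resources $R$. Player $i$ has a nonempty action set $\mathcal A_i\subseteq2^R$. In a profile $a$, the set of users of resource $r$ is $\{a\}_r$. Each resource has a local welfare function $W_r\in\mathbb W$, with $W_r(\emptyset)=0$, and a coefficient $v_r>0$. Player $i$ maximizes
$$U_i(a)=\sum_{r\in a_i}v_r\,f^{W_r}(i,\{a\}_r).$$

### 2.1. Distribution rules.

The rule $f^W$ gives a share $f^W(i,S)$ to each $i\in S$. It is *budget-balanced* if these shares sum to $W(S)$. Utilities depend on $\mathbb W$ only through the family $F=\{f^W\}_{W\in\mathbb W}$, so we usually refer to $F$ alone.

A *cost rule* has all shares strictly negative, and we describe it by its costs $c=-f>0$. A *revenue rule* has all shares strictly positive.

### 2.2. Classes of action sets.

A *class* $\mathfrak F$ is a nonempty collection of action sets that is closed under renaming resources. A family $F$ is *stable on $\mathfrak F$* if every game with rules from $F$ and action sets from $\mathfrak F$ has an equilibrium.

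A class is *matroidal* if, in each of its members, the inclusion-minimal actions are the bases of a matroid. Its *rank* is the supremum of the sizes of these minimal actions. For revenue rules, "minimal" is replaced by "maximal" throughout. For example, singletons and spanning trees give matroidal classes. Paths and perfect matchings give non-matroidal classes of infinite rank.

**Remark 1.** The absence of an equilibrium is certified by finitely many strict homogeneous linear inequalities in the $v_r$. Stability is therefore the same whether coefficients range over the nonnegative reals, the positive reals or the positive integers. As in [4], an integer coefficient stands for identical copies of a resource. For the class of all action sets, our model is thus that of [4].

## 3. Basis representations.

By Möbius inversion, each rule has unique *dividends* $d_f(i,T)$, $i\in T$, such that
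$$f(i,S)=\sum_{T:\ i\in T\subseteq S}d_f(i,T).$$

A *weight system* consists of weights $\lambda_i>0$ and an ordered partition $(N_1,\dots,N_m)$ of $N$. Let $\overline T$ be the intersection of $T$ with the first block that meets it. We call $F$ a *Shapley family* if there is one weight system such that, for each $f\in F$ and each nonempty $T$, some number $q_T$ satisfies
$$d_f(i,T)=q_T\frac{\lambda_i}{\sum_{j\in\overline T}\lambda_j}\quad(i\in\overline T),\qquad d_f(i,T)=0\quad(i\in T\setminus\overline T).\tag{1}$$
This says that each $f$ is the generalized weighted Shapley value of the ground welfare function $W'(S)=\sum_{i\in S}f(i,S)$.

For distinct $i,j\in S$, the effect of $j$ on $i$ is
$$\partial_jf(i,S)=f(i,S)-f(i,S-j)=\sum_{\{i,j\}\subseteq T\subseteq S}d_f(i,T).\tag{2}$$
We call $(\partial_jf(i,S),\partial_if(j,S))$ an *interaction vector* of $(i,j)$. The family $F$ is *pairwise interacting* if every two players $i,j$ have, under some rule, a nonzero interaction vector at $S=\{i,j\}$.

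## 4. Results and discussion.

Our starting point is the following result. We use only its "if" direction, and our proofs reestablish the other.

**Proposition 1 (Gopalakrishnan et al. [4]).** *A family is stable on the class of all action sets if and only if it is a Shapley family.*

### 4.1. Characterization for arbitrary classes.

**Theorem 1.** *Fix $n\ge2$ and any class $\mathfrak F$. The following are equivalent.*

*(a) A family of cost rules on $n$ players is stable on $\mathfrak F$ if and only if it is a Shapley family.*

*(b) $\mathfrak F$ is not matroidal and has rank at least $n-1$.*

*The same holds for revenue rules.*

The two requirements in (b) may be met by different members of the class. When they are met, knowing the class gives the designer no additional rules.

### 4.2. Characterization for fixed welfare functions.

The rank requirement disappears for many standard cost functions, including constant costs and strictly convex or strictly concave functions of a weighted load. The matroid requirement remains for each of them, even under budget-balance.

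**Theorem 2.** *Let $n\ge3$, and let $W(S)<0$ for all $W\in\mathbb W$ and $S\neq\emptyset$. Suppose that for every two players $i,j$, some $W\in\mathbb W$ has $W(\{i,j\})\ne W(\{i\})+W(\{j\})$. For any class $\mathfrak F$, the following are equivalent.*

*(a) Every budget-balanced family of cost rules for $\mathbb W$ that is stable on $\mathfrak F$ is a Shapley family.*

*(b) $\mathfrak F$ is not matroidal.*

*The same holds for positive welfare functions and revenue rules.*

For strictly increasing costs, the sign condition on the shares need not be assumed.

**Proposition 2.** *Suppose that $W(S)<W(S-i)$ for all $W\in\mathbb W$ and $i\in S$, and that some member of $\mathfrak F$ has two minimal actions. Then every budget-balanced family that is stable on $\mathfrak F$ consists of cost rules.*

### 4.3. Characterization for arbitrary rules.

A class is *hereditary* if it is closed under three operations: discarding actions (leaving at least one), erasing a resource from all actions, and adding a new resource to all actions.

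**Theorem 3.** *Fix $n\ge2$ and a hereditary class $\mathfrak F$, and allow arbitrary real shares.*

*(a) The families stable on $\mathfrak F$ are exactly the Shapley families if and only if $\mathfrak F$ contains $\{\{e_1\},\{e_2,e_3\}\}$.*

*(b) If every coefficient must equal $1$, then the stable families are exactly the Shapley families if and only if $\mathfrak F$ contains every action set with two actions.*

Either part implies the "only if" direction of Proposition 1.

### 4.4. The remaining classes.

One would like to characterize the stable rules on the other classes as well. The next theorem shows that this cannot be done efficiently. Its input is a finite family of cost rules on any number of players, given by its nonzero (rational) dividends.

**Theorem 4.** *Fix a class $\mathfrak F$.*

*(a) If every member has a single minimal action, then every family is stable.*

*(b) If $\mathfrak F$ is not matroidal and has infinite rank, then stability is decidable in polynomial time.*

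*(c) In all other cases, deciding stability is coNP-hard.*

*The same holds for revenue rules.*

### 4.5. Limitations and extensions.

Theorem 1 restricts the signs of the shares, and Theorem 3 restricts the class. The condition of Theorem 1 does not suffice when both restrictions are dropped.

**Example 1.** Let $n=2$, and let $\mathfrak F$ consist of the renamings of
$$\{Z\subseteq\{e_1,e_2,e_3\}: e_1\in Z\text{ or }\{e_2,e_3\}\subseteq Z\}.$$
This class satisfies Theorem 1(b). Take two rules under which a shared resource is free, with stand-alone costs $(1,2)$ and $(2,1)$ respectively. They violate (1). Yet an equilibrium always exists: each player takes all resources accessible to both players, together with a cheapest completion.

We do not determine the exact boundary for non-hereditary classes when shares may vanish or change sign.

A different kind of restriction ties the players' action sets together. In a *network game*, the resources are the edges of one graph, and each player chooses a path between his two terminals.

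**Theorem 5.** *(a) A pairwise interacting family of cost rules guarantees an equilibrium in all undirected network games if and only if it is a Shapley family. The same holds for directed acyclic networks.*

*(b) Some family of cost rules guarantees an equilibrium in all directed and undirected network games, but is not a Shapley family.*

Other joint restrictions, such as a common sink or a common action set, are not covered here.

## 5. Prior work on restricted action sets.

Chen et al. [3] prove their characterization for network games with constant edge costs. For singleton actions, Marden and Wierman [10] give a stable rule outside the Shapley family. Gopalakrishnan et al. [5] show that a limitation to weighted Shapley values nevertheless persists for singletons in a broader setting than specific applications. Harks and Klimm [6] ask the dual question of which cost functions guarantee equilibria in weighted congestion games.

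The closest structural result is that of Ackermann et al. [2], whose existence theorem we use.

**Proposition 3 (Ackermann et al. [2]).** *Suppose that each action set consists of the bases of a matroid, and that on each resource each player pays a player-specific nondecreasing function of the number of users. Then an equilibrium exists.*

The costs here may be arbitrary reals, because the optimal bases of a matroid depend only on the order of the weights.

Ackermann et al. also show that every non-matroid antichain supports some game without an equilibrium. Harks and Peis [7] do the same for resource buying games. Both are free to choose the costs. Theorem 1 must instead defeat every given non-Shapley family, however close it is to a Shapley family. Our Lemma 3 is their combinatorial tool.

## 6. Proof sketch of Theorem 1.

The implication from (b) to (a) has three steps.

1. **Obstructions.** A non-Shapley family has two players who affect each other with opposite signs, or a cycle of players around which effects are amplified. This is a form of the balanced contributions principle (Myerson [12], Hart and Mas-Colell [8]; see Kalai and Samet [9] for weight systems). It parallels the consistency conditions of [3, 4]. We show that on a shortest such cycle, each cycle player is needed on only two resources.
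2. **Test games.** We scale those resources as in the cyclic counterexample of [4]. We then give each cycle player one more resource, calibrated so that he reacts only to his predecessor. The placement of his three resources decides whether he copies or contradicts the predecessor, so we can make the cycle inconsistent.
3. **Embedding.** Every non-matroid action set can imitate such a player. Every other player must be held on at most $n-1$ resources, which accounts for the rank.

For the converse, Proposition 3 handles matroidal classes. For small rank, we build a cycle that is complete only when one further player uses $n-1$ resources.

## Appendix A. Proof of Theorem 1.

### A.1. Obstructions.

A *clash* is an interaction vector with one positive and one negative coordinate.

A *loop* consists of distinct players $i_1,\dots,i_k$ ($k\ge2$, indices modulo $k$), rules $f_t\in F$, and sets $S_t$ with $S_t\cap\{i_1,\dots,i_k\}=\{i_t,i_{t+1}\}$, such that
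$$\prod_t|\alpha_t|>\prod_t|\beta_t|,\qquad\text{where }\alpha_t=\partial_{i_t}f_t(i_{t+1},S_t),\quad\beta_t=\partial_{i_{t+1}}f_t(i_t,S_t).$$
Its *load* is the largest number of sets $S_t$ that contain any one player outside the loop. If there is such a player then $k\le n-1$, so the load is always at most $n-1$.

**Lemma 1.** *$F$ is a Shapley family if and only if it has no clash and no loop. A pairwise interacting family that is not Shapley has a clash or a loop of load at most $1$.*

*Proof.* Let $F$ be Shapley. By (1) and (2), an interaction vector of $(i,j)$ is a multiple of $(\lambda_i,\lambda_j)$ if $i$ and $j$ share a block. It is a multiple of $(1,0)$ if the block of $i$ comes first. So there is no clash. In a loop all $\alpha_t$ are nonzero, which puts all its players in one block. Then $\prod_t\alpha_t/\beta_t=\prod_t\lambda_{i_{t+1}}/\lambda_{i_t}=1$, a contradiction.

Conversely, suppose that there is no clash and no loop.

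*Step 1: pairs.* Let $(x,y)$ and $(x',y')$ be interaction vectors of $(i,j)$. If $|xy'|\ne|x'y|$, they form a loop of length two in one of the two orders. So $|xy'|=|x'y|$. Since there is no clash, the span $L_{ij}$ of all interaction vectors of $(i,j)$ is either $\{0\}$ or a line spanned by some $(p,q)\ge0$. By (2) and Möbius inversion, $L_{ij}$ is also the span of the vectors $(d_f(i,T),d_f(j,T))$, where $f\in F$ and $T\supseteq\{i,j\}$.

If $q>0$, draw an arc $i\to j$ with *gain* $\gamma(i,j)=q/p\in(0,\infty]$. The reverse arc exists exactly when this gain is finite, and then it has the reciprocal gain. With $1/\infty=0$, we have
$$d_f(j,T)\ne0,\ i\in T-j\quad\Longrightarrow\quad i\to j\ \text{ and }\ d_f(i,T)=d_f(j,T)/\gamma(i,j).\tag{3}$$

*Step 2: cycles.* The gain of a walk is the product of the gains of its arcs. We claim that every directed cycle has gain $1$. Otherwise, take a shortest cycle $i_1\to\dots\to i_k\to i_1$ with a different gain. Then $k\ge3$. A cycle of gain below $1$ can be reversed, so assume that the gain exceeds $1$.

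For each $t$, choose a rule $f_t$ and an inclusion-minimal $S_t\supseteq\{i_t,i_{t+1}\}$ with $d_{f_t}(i_{t+1},S_t)\ne0$. By (2), $\alpha_t\ne0$. By Step 1, $\beta_t=\alpha_t/\gamma(i_t,i_{t+1})$. Hence $\prod|\alpha_t|>\prod|\beta_t|$.

Since this is not a loop, some $S_t$ contains a third player of the cycle. Say $i_s\in S_1$ with $3\le s\le k$, and write $d(i)=d_{f_1}(i,S_1)$. By (3), $i_s\to i_2$ is an arc. The cycle $i_2\to\dots\to i_s\to i_2$ has length less than $k$, so it has gain $1$. Thus the path $i_2\to\dots\to i_s$ has a finite gain $g$, and $\gamma(i_s,i_2)=1/g$.

By (3), $d(i_s)=g\,d(i_2)\ne0$. Applying (3) to $(i_1,i_s)$ and $(i_1,i_2)$ shows that $i_1\to i_s$ is an arc of gain $g\,\gamma(i_1,i_2)$. So $i_1\to i_s\to\dots\to i_k\to i_1$ is a shorter cycle with the original gain. This contradiction proves the claim.

*Step 3: weights.* Let $N_1,\dots,N_m$ be the strongly connected components, ordered so that arcs between components point to the smaller index. Every closed walk has gain $1$, so there are $\lambda_i>0$ with $\gamma(i,j)=\lambda_j/\lambda_i$ on all arcs within components.

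If $d_f(j,T)\neq0$, then by (3) every other member of $T$ has an arc to $j$. Hence $j\in\overline T$, and $d_f(i,T)=d_f(j,T)\lambda_i/\lambda_j$ for all $i\in\overline T$. This is (1).

Finally, let $F$ be pairwise interacting. In Step 1 it suffices to compare each vector with one nonzero vector at $S=\{i,j\}$. In Step 2 we may take $S_t=\{i_t,i_{t+1}\}$. So only loops of load at most $1$ are needed. ∎

### A.2. Test games.

In a *test game*, each player has a set of mandatory resources. A *passive* player has no choice. An *active* player also chooses one of two disjoint *options*, of sizes $(1,1)$ or $(1,2)$. A mandatory resource contributes a term that its holder's choice does not affect, so it can be ignored when computing his best responses.

**Lemma 2.** *A clash or loop yields a test game without an equilibrium. For a family of cost rules, or of revenue rules, active players have no mandatory resources. In that case a passive player has at most one for a clash, and at most as many as the load for a loop. A clash needs only options of size one.*

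*Proof.* Call $\theta$ *available* to $i$ if $\theta=vf(i,S)$ for some $v\ge0$, $f\in F$ and $S\ni i$. It is realized by an *auxiliary* resource with rule $f$ and coefficient $v$, mandatory for $S-i$ and optional only for $i$. This resource is worth $\theta$ to $i$ whatever the others do.

If $i$ has any nonzero share, his available numbers form $\mathbb R_{\ge0}$, $\mathbb R_{\le0}$ or $\mathbb R$. They are then closed under nonnegative combinations, and they include $\theta$ or $-\theta$ for every $\theta$. For cost rules or revenue rules we can always take $S=\{i\}$.

*Clash.* Let $\partial_jf(i,S)>0>\partial_if(j,S)$. Take a resource $r$ with rule $f$ and coefficient $1$, mandatory for $S\setminus\{i,j\}$. Each of $i,j$ chooses between $r$ and an auxiliary resource worth the average of his two possible shares of $r$. Then $i$ uses $r$ exactly when $j$ does, and $j$ uses it exactly when $i$ does not. There is no equilibrium.

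*Loop.* Choose $\varepsilon>0$ with $\prod(|\beta_t|+\varepsilon)=\prod|\alpha_t|$. The recursion $v_t=v_{t-1}|\alpha_{t-1}|/(|\beta_t|+\varepsilon)$ is consistent around the cycle. It gives positive numbers with
$$v_{t-1}|\alpha_{t-1}|>v_t|\beta_t|\quad\text{for all }t.\tag{4}$$
Let resource $r_t$ have rule $f_t$ and coefficient $v_t$, and make it mandatory for $S_t\setminus\{i_t,i_{t+1}\}$.

The worth $x$ of $r_{t-1}$ to player $i_t$ takes two values, according to whether $i_{t-1}$ uses it. The worth $y$ of $r_t$ to him takes two possibly equal values, according to whether $i_{t+1}$ uses it. Let $\bar x$ and $\bar y$ be the respective averages. By (4), $|x-\bar x|>|y-\bar y|$ in every profile. We can give $i_t$ either of two types.

- *Parallel.* The options are $\{r_{t-1}\}$ and $\{r_t\}$, with an auxiliary resource worth $\bar y-\bar x$ added to the first, or one worth $\bar x-\bar y$ added to the second. The first option exceeds the second by $(x-\bar x)-(y-\bar y)$. So his unique best response uses $r_t$ exactly when $x<\bar x$.
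- *Series.* The options are $\{r_{t-1},r_t\}$ and an auxiliary resource worth $\bar x+\bar y$. The first option exceeds the second by $(x-\bar x)+(y-\bar y)$. So his unique best response uses $r_t$ exactly when $x>\bar x$.

Let $b_t\in\{0,1\}$ indicate whether $i_t$ uses $r_t$. In an equilibrium, $b_t=\pi_t(b_{t-1})$ for a fixed permutation $\pi_t$ of $\{0,1\}$, and the two types give different permutations. Make $i_2,\dots,i_k$ parallel. Choose the type of $i_1$ so that $\pi_k\circ\dots\circ\pi_1$ has no fixed point. Then there is no equilibrium. ∎

### A.3. Embedding in a given class.

An action set *realizes* a pair $(P,Q)$ if it has minimal actions $X,Y$ with $P\subseteq X\setminus Y$ and $Q\subseteq Y\setminus X$, such that every action inside $X\cup Y$ contains $P$ or $Q$.

**Lemma 3 (cf. [2, 7]).** *An action set with two minimal actions realizes a pair of sizes $(1,1)$. If its minimal actions are not the bases of a matroid, it also realizes a pair of sizes $(1,2)$.*

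*Proof.* Take minimal actions $X,Y$ and $e\in X\setminus Y$. In the second case, choose them so that basis exchange fails: $X-e+y$ is not a minimal action for any $y\in Y\setminus X$.

Replace $Y$ by a minimal action inside $(X\cup Y)-e$ for which $Y\setminus X$ is inclusion-minimal. Now every action inside $X\cup Y$ that avoids $e$ contains the nonempty set $Y\setminus X$. This proves the first claim, and the second if $|Y\setminus X|\ge2$.

If $Y\setminus X=\{y\}$, then $Y\subsetneq X-e+y$, so $X\setminus Y$ has two elements $e,e'$. The only action inside $X\cup Y$ that avoids $y$ is $X$. Hence $(\{y\},\{e,e'\})$ is realized. ∎

**Lemma 4.** *A family of cost rules is not stable on $\mathfrak F$ in either of the following cases.*

*(i) It has a clash, and some member of $\mathfrak F$ has two minimal actions.*

*(ii) It has a loop whose load is at most the rank of $\mathfrak F$, and $\mathfrak F$ is not matroidal.*

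*The same holds for revenue rules.*

*Proof.* Take the test game of Lemma 2, and make its coefficients positive by Remark 1. We replace each action set by a member of $\mathfrak F$.

Give an active player an action set that realizes his options $(P,Q)$ through $X$ and $Y$. Its other resources are new, are accessible only to him, and carry any rule of the family. They have coefficient $0$ inside $X\cup Y$, and a prohibitively large coefficient outside.

A best response then lies inside $X\cup Y$, so it contains $P$ or $Q$. The resources in $P\cup Q$ have positive cost, while $X$ and $Y$ cost exactly as much as $P$ and $Q$. So a best response meets $P\cup Q$ in exactly a best option.

Give a passive player an action set with a minimal action $X$ that contains his mandatory resources. The rank is large enough for this in both cases. New resources have coefficient $0$ inside $X$, and a prohibitively large coefficient outside. His only best response is $X$.

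An equilibrium of the new game would therefore restrict to one of the test game. So none exists, and Remark 1 removes the zero coefficients.

For revenue rules, an active player minimizes the revenue forgone on the complement of his action. By matroid duality, the complements of the maximal actions are the bases of a matroid exactly when the maximal actions are. Apply the construction above to the complements. A best response then omits a worst option and uses the other.

For a passive player, place the mandatory resources in a maximal action $X$. Give new resources coefficient $1$ inside $X$ and $0$ outside. Every other action misses part of $X$ and is strictly worse. ∎

Lemmas 1 and 4, with the "if" direction of Proposition 1, prove that (b) implies (a).

### A.4. Necessity of both conditions.

Under cost rules, a player always has a minimal best response. Under revenue rules he has a maximal one. An equilibrium among those actions is thus an equilibrium of the whole game.

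*Matroidal classes.* Take the rules $c(i,S)=|S|$ and $c'(i,S)=i\,|S|$. They are stable by Proposition 3. Their interaction vectors for players $1,2$ are proportional to $(1,1)$ and $(1,2)$, so they do not form a Shapley family. For revenues, use $K-c$ and $K-c'$ with $K$ large.

*Small rank.* We use a construction that is needed again later. Let the players be $\mathbb Z_k\cup H$, where $k\ge3$, and call the members of $H$ *gatekeepers*. A *gate* is a nonempty collection $\Gamma$ of subsets of $H$.

The rule with index $t\in\mathbb Z_k$ and gate $\Gamma$ charges everyone $1$, with one exception. If $t,t+1\in S$ and $S\cap H\in\Gamma$, it charges $2$ to player $t$ and $3$ to player $t+1$. A *ring family* consists of such rules, with at least one for each index. For revenues, read these numbers as rewards.

A gatekeeper's utility does not depend on the other players. Given the gatekeepers' actions, call a resource *open* if the set of gatekeepers using it belongs to its gate.

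**Lemma 5.** *A ring family is not Shapley. If the gatekeepers have optimal actions under which some index has no open resource, then the game has an equilibrium.*

*Proof.* There is a loop with $|\alpha_t|=2$ and $|\beta_t|=1$, so the family is not Shapley.

Fix the gatekeepers' actions, and by symmetry let the missing index be $k$. In the game among players $1,\dots,k$, the only nonsingleton dividends are on pairs $\{t,t+1\}$ with $t<k$, and they are in the ratio $1:2$. These rules satisfy (1) with one block and $\lambda_t=2^t$. Proposition 1 gives an equilibrium. ∎

Suppose that $\mathfrak F$ is not matroidal and has rank at most $n-2$. A non-matroidal class has rank at least $2$, so $k=n-1\ge3$. Take one gatekeeper and, for each index, the gate $\{H\}$. The gatekeeper has an optimal action with at most $k-1$ resources. By Lemma 5, this family is stable and not Shapley. This completes the proof of Theorem 1. ∎

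## Appendix B. Proofs of Theorem 2 and Proposition 2.

*Proof of Theorem 2.* Under budget-balance, the coordinates of the interaction vector at $\{i,j\}$ sum to $W(\{i,j\})-W(\{i\})-W(\{j\})$. The family is therefore pairwise interacting, and Lemmas 1 and 4 show that (b) implies (a).

Now let $\mathfrak F$ be matroidal. We use a weighted form of Ortmann's proportional value [13]. Fix $\mu\in\mathbb R_{>0}^N$. For each $W\in\mathbb W$, put $C=|W|$ and $\Phi(\emptyset)=0$. Define $\Phi(S)$ and the shares recursively by
$$c(i,S)=e^{\mu_i(\Phi(S)-\Phi(S-i))},\qquad\sum_{i\in S}c(i,S)=C(S).$$
The sum increases from $0$ to $\infty$ with $\Phi(S)$, so there is a unique solution. The shares are positive and budget-balanced.

*Stability.* Over profiles of minimal actions, minimize
$$\sum_r\Phi_r(\{a\}_r)+\sum_i\mu_i^{-1}\sum_{r\in a_i}\log v_r.$$
As a function of $a_i$, this is a constant plus $\mu_i^{-1}\sum_{r\in a_i}\log\big(v_rc_r(i,\{a\}_r)\big)$. So each player holds an optimal basis for the logarithms of his costs. Optimal bases depend only on the order of the weights, so the profile is an equilibrium. For revenues, maximize over maximal actions.

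*Some $\mu$ gives a non-Shapley family.* For each $(i,j)\in\{(1,2),(2,3),(3,1)\}$, fix $C$ with $D=C(\{i,j\})-A-B\ne0$, where $A=C(\{i\})$ and $B=C(\{j\})$. Put
$$x=c(i,\{i,j\})-A,\qquad y=c(j,\{i,j\})-B,\qquad u=\log(\mu_j/\mu_i).$$
Then
$$x+y=D,\qquad\log(1+y/B)=e^u\log(1+x/A).\tag{5}$$
Hence $x$ and $y$ have the sign of $D$, and $h_{ij}(u)=\log(y/x)$ is a strictly increasing function of $u\in\mathbb R$ alone.

Suppose that every $\mu$ gives a Shapley family. There is then no loop on players $1,2,3$ in either direction, so
$$h_{12}(u)+h_{23}(u')+h_{31}(-u-u')=0\quad\text{for all }u,u'.$$
Thus $h_{12}(u+u')-h_{12}(u)$ does not depend on $u$. Being increasing, $h_{12}$ is affine. For the pair $(1,2)$ we get $y/x=\kappa e^{pu}$ with $\kappa,p>0$.

Let $u\to\infty$. Then $|x|=\Theta(e^{-pu})$, and (5) gives $|\log(1+y/B)|=\Theta(e^{(1-p)u})$. Also $y\to D\ne0$ and $B+y>0$, so $B+D\ge0$. If $B+D>0$, the logarithm has a finite nonzero limit. If $B+D=0$, then $B+y=|x|$ and its magnitude is $\Theta(u)$. Either case rules out $p\neq1$.

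With $p=1$, equation (5) becomes
$$\frac{\log(1+x/A)}{x}=\kappa\,\frac{\log(1+y/B)}{y}.$$
By strict concavity of the logarithm, the left side strictly decreases in $x$. Since $y=D-x$, the right side strictly increases in $x$. So equality holds for at most one $x$, although $x$ varies with $u$. This is a contradiction. ∎

*Proof of Proposition 2.* Write $c=-f^W$ and $C=-W$. Suppose that $c(i,S)\le0$, with $S$ as small as possible. Stand-alone costs are positive, so $|S|\ge2$. By budget-balance,
$$\sum_{j\in S-i}\big(c(j,S)-c(j,S-i)\big)=C(S)-C(S-i)-c(i,S)>0.$$
So some $j$ has $c(j,S)>c(j,S-i)>0$, while $c(i,S)\le0<c(i,S-j)$.

Take the clash game of Lemma 2, changing the cost of $i$'s auxiliary resource to $c(i,S-j)/2$. Both auxiliary costs are positive, so they can be realized as stand-alone costs. Embed the game as in Lemma 4.

If $r$ is cheaper for an active player than his auxiliary resource, then $X$ beats every action that avoids $r$. If $r$ is dearer, then $Y$ beats every action that contains $r$. Passive players are held on $r$ as before. So there is no equilibrium. ∎

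## Appendix C. Proof of Theorem 3.

(a) A hereditary class containing $\{\{e_1\},\{e_2,e_3\}\}$ contains the action sets of all test games. Lemmas 1 and 2 then apply.

In any other hereditary class, distinct minimal actions $X,Y$ of a member satisfy $|X\setminus Y|=|Y\setminus X|=1$. Basis exchange therefore holds and the class is matroidal. Section A.4 gives a stable non-Shapley family.

(b) Give a test game integer coefficients by Remark 1, and replace each resource by that many copies. Each player has at most two actions, so the condition is sufficient.

Suppose that some two-action set is missing from $\mathfrak F$. By heredity, there is $K$ such that any two actions $X,Y$ of a member satisfy $\min(|X\setminus Y|,|Y\setminus X|)\le K$.

Let $c(i,S)=2$ if $i\in\{1,2\}\subseteq S$, and $c(i,S)=1$ otherwise. Obtain $c_\delta$ by multiplying player 2's costs by $\sqrt2+\delta$, and all other costs by $\sqrt2$. The family $\{c,c_\delta\}$ is Shapley for $\delta=0$, and not for $\delta>0$. For small $\delta\geq 0$, all costs lie in $[1,3]$.

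Consider player 2's comparison of two actions $X,Y$, with the other actions fixed. If one of the differences $X\setminus Y$, $Y\setminus X$ has more than $3K$ elements, then that action is costlier for every such $\delta$. Otherwise the costs differ by $m+m'(\sqrt2+\delta)$, with integers $|m|,|m'|\le6K$.

Since $\sqrt2$ is irrational, some $\delta>0$ preserves the signs, including zero, that these finitely many expressions have at $\delta=0$. For that $\delta$, every game has the same equilibria as at $\delta=0$. So $\{c,c_\delta\}$ is stable and not Shapley. ∎

## Appendix D. Proof of Theorem 4.

(a) Every player takes his minimal action.

(b) By Theorem 1, it suffices to test whether the family is Shapley. Following Lemma 1, compute each $L_{ij}$ from the listed dividends and check that it has the form in Step 1. Then check that all cycles have gain $1$, by propagating weights within each strongly connected component.

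(c) There are two cases.

*Case 1: $\mathfrak F$ is matroidal, and some member has two minimal actions.* Take a Subset Sum instance with integers $(w_h)_{h\in H}$ and target $b$. The players are $1$, $2$ and the members of $H$. There is one rule. It charges everyone $1$, except that when $\{1,2\}\subseteq S$,
$$c(1,S)=2,\qquad c(2,S)=\frac12+\Big(\sum_{h\in S\cap H}w_h-b\Big)^2.$$
Its dividends lie on sets of size at most four and can be listed in polynomial time.

A solution of the instance gives a clash, so the rule is then unstable by Lemma 4. If there is no solution, then $c(2,S)>1$ whenever $\{1,2\}\subseteq S$. Fix optimal actions for the players in $H$, whose costs do not depend on anyone else. Proposition 3 gives an equilibrium between players $1$ and $2$.

So the rule is stable exactly when the instance has no solution. For revenues, use $K-c$ with $K$ larger than every cost.

*Case 2: $\mathfrak F$ is not matroidal and has finite rank $\rho$.* Take a 3-CNF formula with $m\ge3$ clauses, none containing complementary literals. We build a ring family with $k=m+\rho-1$.

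There is one gatekeeper for each pair of complementary literal occurrences. Let $G_\ell$ be the set of gatekeepers whose pair includes occurrence $\ell$. For each occurrence $\ell$ in clause $t$, include the rule of index $t$ whose gate consists of all supersets of $G_\ell$. Give each of the other $\rho-1$ indices the gate $\{H\}$. Each rule has nonzero dividends only on singletons and on one further set.

If the formula is satisfiable, choose a true occurrence $\ell$ in each clause. The corresponding sets $G_\ell$, together with $H$ at the other indices, give a loop of load at most $\rho$. The family is unstable by Lemma 4.

If the formula is unsatisfiable, give the gatekeepers optimal minimal actions. Suppose that every index has an open resource. These resources select one occurrence in each clause, and two of the selected occurrences must be complementary. Their gatekeeper then uses at least $2+(\rho-1)>\rho$ resources, which is impossible. The family is stable by Lemma 5. ∎

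## Appendix E. Proof of Theorem 5.

(a) Shapley families are stable by Proposition 1. Let the family be non-Shapley. Lemmas 1 and 2 give a test game without an equilibrium, in which each passive player has at most one mandatory resource and active players have none.

*The network.* Represent $r_k,r_1,\dots,r_{k-1}$ by vertex-disjoint edges. Join them in this order by *link* edges to form a path, the *spine*. For a clash, the spine is the single edge $r$. A passive player's terminals are the ends of his mandatory edge. If he has none, they are the ends of a new isolated edge.

Each active player gets two new terminals $\sigma,\tau$, and one *route* for each option.

- If the option contains spine resources, they are consecutive on the spine. The route consists of a new edge from $\sigma$ to the start of the first one, the spine up to the end of the last one, and a new edge to $\tau$.
- Otherwise, the route is a new edge from $\sigma$ to $\tau$.

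Call these new edges the player's *connectors*. Links and connectors carry one fixed rule from the family.

Scale the links so that any share of a link exceeds the largest total cost that a player can incur in the test game. Next, take a large $M$ and scale the connectors by their owner's stand-alone costs. On a route with two connectors, the first costs $M$. On every route, the connectors and any link together cost $3M$ plus the cost of the option's auxiliary resource, if it has one. For large $M$, any share of any connector exceeds the largest possible cost of the whole spine.

*No equilibrium exists.* Consider an equilibrium. A path that uses another player's connectors leaves the spine and returns to it, and staying on the spine is cheaper. So nobody uses another player's connectors. In particular, passive players use only their own edges.

A parallel player pays at least $3M$ for connectors on any remaining path. Such a path is either one of his routes or contains a link, and in the latter case it is costlier than his routes. Every other active player has only his routes left.

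So all active players follow routes, and only the series player, if there is one, can use a link. On such profiles, the active players' costs are those of the test game plus $3M$. This gives an equilibrium of the test game, a contradiction.

Orienting the spine and the routes forward gives an acyclic network, and the same argument applies.

(b) We use the observation that unique shortest paths cannot shatter a large set (cf. Abraham et al. [1]). Take a ring family with $k=9$, whose gatekeepers are the $511$ nonempty subsets $h\subseteq\mathbb Z_9$. Index $t$ has one rule, and its gate contains only the set $\{h:t\in h\}$.

In a network game, every gatekeeper seeks a shortest path for the lengths $v_r$. Break ties by adding $\varepsilon2^{-j}$ to the length of the $j$th edge, with $\varepsilon$ small. Shortest paths are then unique, and they remain optimal for the original lengths.

Suppose that every index $t$ has an open edge $e_t$. The path of gatekeeper $h$ then contains $e_t$ exactly when $t\in h$. Its smallest subpath containing these edges is the unique shortest path between two of the at most $18$ endpoints of $e_1,\dots,e_9$. That ordered pair of endpoints therefore determines $h$. This gives $511\le18^2=324$, which is false.

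So some index has no open edge. By Lemma 5, every network game has an equilibrium, and the family is not Shapley. ∎
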